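\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\one}{\mathbf 1}

\title{A short proof of the energy scaling law\\ for a sheared single crystal with cross-hardening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anguige and Dondl showed that the energy needed to shear a clamped B2 crystal with infinite cross-hardening is quadratic in a large imposed shear, linear in it, or zero, depending on the aspect ratio. We give a short elementary proof of their full theorem. The main lower bound comes from testing the shear strain against one product function, with no Korn inequality. The upper bounds come from explicit Lipschitz formulas, with no fractional Sobolev estimates or harmonic extensions. The proof also halves their linear upper bound and gives explicit dependence on the aspect ratio.
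\end{abstract}

\section{The theorem}

Let $\Omega=(0,1)\times(0,L)\times(0,1)$, $\gamma>0$ and $\sigma\ge0$. For a displacement $u\in L^1(\Omega;\R^3)$ and a plastic distortion $\beta\in L^1(\Omega;\R^{3\times3})$, consider
\[
E(u,\beta)=\int_\Omega|(\nabla u-\beta)_\sym|^2\,dx+\sigma\,|\curl\beta|(\Omega).
\]
We require that $(\nabla u-\beta)_\sym\in L^2$ and that the row-wise curl of $\beta$ be a finite measure. Matrices carry the Euclidean norm. The lateral faces are free, and
\[
u=0\ \text{ on }\{x_2=0\},\qquad u=\gamma e_1\ \text{ on }\{x_2=L\}.
\]
These conditions hold in the trace sense: when $u$ is extended by these constants to $(0,1)\times\R\times(0,1)$, its symmetric gradient is still integrable.

The crystal axes are $m=(e_1+e_2)/\sqrt2$, $n=(e_1-e_2)/\sqrt2$ and $e_3$. Cross-hardening is modelled by imposing one of the following conditions almost everywhere. The second implies the first.
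\begin{itemize}
\item[(P)] \emph{Single plane:} $\beta(x)=z\otimes\nu$ for some $\nu\in\{m,n,e_3\}$ and some $z\perp\nu$.
\item[(S)] \emph{Single slip:} $\beta(x)$ is a multiple of one of $(m\pm e_3)\otimes n$, $(n\pm e_3)\otimes m$, $m\otimes e_3$, $n\otimes e_3$.
\end{itemize}

\begin{theorem}\label{main}
Let $J$ be the infimum of $E$ under \textup{(P)} or \textup{(S)}, and put $\kappa=1$ or $\kappa=\sqrt2$ respectively. There is an absolute constant $c\in(0,1]$ such that:
\begin{enumerate}
\item[\textup{(i)}] If $L\ge2$, then $J=0$.
\item[\textup{(ii)}] If $1<L<2$ and $\delta=2-L$, then
\[
c\min\{\delta^3\gamma^2,\ \delta\sigma\gamma\}\le J\le\min\Big\{\frac{\gamma^2}{2L},\ \sqrt2\,\kappa\sigma\gamma\Big\}.
\]
The lower bound also holds for $L=1$.
\item[\textup{(iii)}] If $0<L\le1$, then
\[
\frac{(1-L)\gamma^2}{2L}\le J\le\min\Big\{\frac{\gamma^2}{2L},\ \frac{(1-L)\gamma^2}{2L}+130\,\kappa\sigma\gamma\Big\}.
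\]
\end{enumerate}
\end{theorem}

\paragraph{What was known.}
The three regimes are the main result of Anguige and Dondl \cite[Theorem 3.1]{AD}. In (iii), for $L<1$, they have an unspecified $L$-dependent constant in place of $130\kappa$. In (ii) they have, for some $c_L>0$,
\begin{equation}\label{old}
\frac{c_L\sigma\gamma^2}{\sigma+\sqrt{\sigma^2+2c_L\gamma^2}}\le J\le\min\Big\{\frac{\gamma^2}{2L},\ 4\sigma\gamma\Big\}.
\end{equation}
The left side is at most $\min\{c_L\gamma^2/2,\ \sqrt{c_L/2}\,\sigma\gamma\}$. So (ii) gives \eqref{old} with $c_L=2c^2\delta^3$, and Theorem~\ref{main} contains their theorem.

Their proof of the lower bound in \eqref{old} uses the Korn inequality for incompatible fields of Garroni, Leoni and Ponsiglione \cite{GLP}. That inequality rests on an estimate of Bourgain and Brezis \cite{BB}; see also \cite{CG}. It produces an unknown constant rotation, which is then estimated from above and below on several auxiliary regions. Their upper bounds for $L=2$ and $L<1$ use $H^{1/2}$ estimates and solutions of the Laplace equation on reflected domains. For $L<1$ these solutions are glued into four crossing transition layers. Later work on the model treats relaxation and existence \cite{AD2,ADK}; see also the survey \cite{AD3}. I know of no other proof of the scaling theorem.

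\paragraph{What is new.}
The main contribution is the proof.
\begin{itemize}
\item The lower bound in (ii) follows from the single identity \eqref{identity}. Only the symmetric part of the elastic distortion occurs in it. No rotation has to be estimated, so no form of Korn's inequality is used or reproved.
\item The formula \eqref{tall} handles every $L\ge2$, and the formula \eqref{short} handles every $L\le1$. Both satisfy the boundary conditions exactly, so no corner correction is needed.
\end{itemize}
As by-products, the linear upper bound in (ii) is halved, the lower bound there is explicit in $2-L$, the constant in (iii) does not depend on $L$, and $L=1$ is covered.

Several ideas are retained from earlier work, and are proved here where needed. The alternative leading to \eqref{zero} is due to Conti and Ortiz \cite{CO} and is also used in \cite{AD}. From \cite{AD} come slicing and lamination, the lower bound in (iii), the use of shear bands, and the idea of spreading slip over many scales at $L=2$.

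Besides calculus and Fubini's theorem, we use only the standard description of directional derivatives by restriction to lines \cite[\S3.11]{AFP}. Namely, the mass of a directional derivative of an integrable function is the integral of its essential variations, written $\Var$, along the lines in that direction. If the derivative is integrable, the function has an absolutely continuous representative on almost every such line.

\section{Diagonal coordinates}

Put $s=x_2+x_1$ and $t=x_2+1-x_1$. Then $\partial_m=\sqrt2\,\partial_s$, $\partial_n=-\sqrt2\,\partial_t$ and $dx_1\,dx_2=\frac12\,ds\,dt$. The rectangle $(0,1)\times(0,L)$ becomes
\[
D=\{(s,t):\ |s-t|<1,\ \ 1<s+t<2L+1\}\subset(0,L+1)^2 .
\]
On its \emph{bottom}, $s+t=1$ and $s,t<1$. On its \emph{top}, $s+t=2L+1$ and $s,t>L$. The section $D_t=\{s:(s,t)\in D\}$ starts on the bottom if $t<1$ and ends on the top if $t>L$. Its length is
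\begin{equation}\label{length}
|D_t|=2\min\{1,\ L,\ t,\ L+1-t\}.
\end{equation}
The same holds with $s$ and $t$ exchanged.

For $v,w,a,b\in L^1(D)$ define, with distributional derivatives,
\begin{gather*}
r=v_t-w_s-a+b,\\
A=\int_D\big(v_s^2+w_t^2+\tfrac12r^2\big)\,ds\,dt,\qquad
B=\int\Var a(\cdot,t)\,dt+\int\Var b(s,\cdot)\,ds .
\end{gather*}
Call $(v,w,a,b)$ a \emph{state} if $A$ and $B$ are finite and
\[
ab=0\ \text{ a.e.},\qquad v=w=0\ \text{ on the bottom},\qquad v=w=1\ \text{ on the top}.
\]
Boundary values of $v$ are taken along almost every line $t=\text{const}$, and those of $w$ along almost every line $s=\text{const}$. The simultaneous exchange
\begin{equation}\label{symmetry}
s\leftrightarrow t,\qquad v\leftrightarrow w,\qquad a\leftrightarrow b
\end{equation}
maps states to states and preserves $A$ and $B$. The planar energy of \cite{AD} is $\frac12\gamma^2A+\frac1{\sqrt2}\sigma\gamma B$, so the estimates below also give their planar results for horizontal shear.

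\begin{lemma}\label{reduce}
We have $J\ge\inf\big(\frac12\gamma^2A+\frac12\sigma\gamma B\big)$, the infimum being over all states. Conversely, every state with $v,w$ Lipschitz and $a,b$ bounded gives
$J\le\frac12\gamma^2A+\frac{\kappa}{\sqrt2}\sigma\gamma B$.
\end{lemma}

\begin{proof}
Let $(u,\beta)$ satisfy (P). Using components in the frame $(m,n,e_3)$, set
\begin{equation}\label{dictionary}
u_m=\frac{\gamma v}{\sqrt2},\qquad u_n=\frac{\gamma w}{\sqrt2},\qquad \beta_{mn}=-\gamma a,\qquad \beta_{nm}=\gamma b .
\end{equation}
By (P), $\beta_{mm}=\beta_{nn}=0$ and $ab=0$. With $e=(\nabla u-\beta)_\sym$ we therefore have
\begin{equation}\label{entries}
\begin{gathered}
e_{mm}=\gamma v_s,\qquad e_{nn}=-\gamma w_t,\qquad e_{mn}=e_{nm}=-\tfrac12\gamma r,\\
(\curl\beta)_{m3}=\pm\sqrt2\,\gamma a_s,\qquad(\curl\beta)_{n3}=\pm\sqrt2\,\gamma b_t .
\end{gathered}
\end{equation}
No $x_3$-derivative occurs, so almost every slice $x_3=\text{const}$ is a state. The listed entries of $e$ contribute $\frac12\gamma^2\int A\,dx_3$ to $E$. The masses of the two curl entries add up to $\frac\gamma{\sqrt2}\int B\,dx_3$, and this sum is at most $\sqrt2\,|\curl\beta|(\Omega)$. The lower bound follows.

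Given a state, define $(u,\beta)$ by \eqref{dictionary}, independent of $x_3$ and with all other components zero. Then (P) holds, and \eqref{entries} lists all nonzero entries. This gives the upper bound under (P).

For (S), take a sawtooth function $Z$ with $Z'=\pm1$ and functions $\tilde a,\tilde b\in C_c^\infty(D)$. Keep $u_m,u_n$ and put
\[
\beta=-\gamma a\,(m+Z'(t)e_3)\otimes n+\gamma b\,(n+Z'(s)e_3)\otimes m,\qquad
u_3=\frac\gamma{\sqrt2}\big(\tilde aZ(t)+\tilde bZ(s)\big).
\]
Condition (S) and the boundary conditions hold. The curl differentiates the first term of $\beta$ only in $s$ and the second only in $t$. Each vector in parentheses is constant in the relevant variable and has length $\sqrt2$. Hence $|\curl\beta|(\Omega)\le\gamma B$. Only the third row of $\nabla u-\beta$ has changed, and its $L^2$ norm is at most a constant times
\[
\|a-\tilde a\|_2+\|b-\tilde b\|_2+\|Z\|_\infty\big(\|\nabla\tilde a\|_2+\|\nabla\tilde b\|_2\big).
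\]
Choosing first $\tilde a,\tilde b$ and then $Z$ makes this arbitrarily small.
\end{proof}

The choice of norm on the curl is immaterial. If one sums the norms of the rows, or the absolute values of the entries, in the crystal frame, the same proof works with $\kappa=2$ under (S). Theorem~\ref{main} then still implies \eqref{old}.

\section{Lower bounds}

Fix a state.

\subsection*{The case $L\le1$}
For almost every $t\in(L,1)$, the function $v$ goes from $0$ to $1$ along $D_t$, which has length $2L$. By Cauchy--Schwarz, $\int_{D_t}v_s^2\,ds\ge1/(2L)$. The same applies to $w$, so $A\ge(1-L)/L$. Lemma~\ref{reduce} gives the lower bound in (iii).

\subsection*{The case $1\le L<2$}
Let $I=(L/2,\,L/2+1)$ and $Q=I\times I$. Then $Q\subset D$, and $I$ contains $[1,L]$ with a margin $\delta/2$ on each side. Below, $C$ denotes absolute constants.

We may assume that, for almost every $t\in I$, the function $a(\cdot,t)$ vanishes on a subset of $I$ of positive measure. Indeed, otherwise $a\ne0$ almost everywhere on $I\times T$ for some $T\subset I$ of positive measure. Then $b=0$ almost everywhere on $I\times T$, and the exchange \eqref{symmetry} gives the assumed property. Consequently
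\begin{equation}\label{zero}
|a(s,t)|\le\Var a(\cdot,t)\qquad\text{a.e.\ in }Q .
\end{equation}
Let $H(t)=\one_{\{t>L\}}$. For $t\notin[1,L]$, the section $D_t$ has an endpoint at which $v=H(t)$. Since $|D_t|\le2$,
\begin{equation}\label{clamp}
|v(s,t)-H(t)|\le\sqrt2\,\|v_s(\cdot,t)\|_{L^2(D_t)}\qquad\text{for a.e.\ }(s,t)\in Q\text{ with }t\notin[1,L].
\end{equation}

Let $g\in C_c^\infty(I)$ be a translate of a fixed nonnegative function with integral $1$. Choose $f\in C_c^\infty(I)$ with $f(t)=t$ near $[1,L]$ and $|f^{(k)}|\le C\delta^{-k}$ for $k=0,1,2$. Test the equation $r=v_t-w_s-a+b$ against $g(s)f'(t)$. From now on $g$ has argument $s$, and $f,H$ have argument $t$. Integration by parts gives
\[
\langle v_t,gf'\rangle=-\int_Qv\,gf''=1-\int_Q(v-H)\,gf'',\qquad
\langle w_s,gf'\rangle=-\int_Qw\,g'f'=\int_Qw_t\,g'f,
\]
where we used $-\int_IHf''=f'(L)=1$. Therefore
\begin{equation}\label{identity}
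\boxed{\;1=\int_Q\big[(v-H)\,gf''+r\,gf'+w_t\,g'f\big]+\int_Qa\,gf'-\int_Qb\,gf'.\;}
\end{equation}

The function $f''$ is supported in $I\setminus[1,L]$, a set of measure $\delta$, so $\|f''\|_2\le C\delta^{-3/2}$. By \eqref{clamp} and Cauchy--Schwarz, the first integral is at most $C\delta^{-3/2}\sqrt A$. For the second we use \eqref{zero}, and in the third we integrate by parts in $t$:
\[
\Big|\int_Qa\,gf'\Big|\le\|f'\|_\infty\int\Var a(\cdot,t)\,dt,\qquad
\Big|\int_Qb\,gf'\Big|\le\|g\|_\infty\|f\|_\infty\int\Var b(s,\cdot)\,ds .
\]
Thus
\[
1\le C\big(\delta^{-3/2}\sqrt A+\delta^{-1}B\big).
\]
Hence $A\ge\delta^3/(4C^2)$ or $B\ge\delta/(2C)$. Lemma~\ref{reduce} gives the lower bound in (ii).

\section{Upper bounds}

Write $y=x_2/L=(s+t-1)/(2L)$ and $\Lambda(z)=\min\{1,\max\{0,z\}\}$. The elastic state $v=w=y$, $a=b=0$ has $A=1/L$ and $B=0$. So $J\le\gamma^2/(2L)$ for every $L$. It remains to give one family of states in each regime and apply Lemma~\ref{reduce}.

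\subsection*{The case $L\ge2$}
For $N>0$ take the logarithmic cut-off $F(z)=\Lambda(1+N^{-1}\log z)$, with $F(z)=0$ for $z\le0$. It is Lipschitz and equals $1$ for $z\ge1$. Set
\begin{equation}\label{tall}
\begin{aligned}
v&=F(s)-F(1-t),& a&=v_t=F'(1-t),\\
w&=1-F(L+1-t)+F(s-L),\qquad& b&=w_s=F'(s-L).
\end{aligned}
\end{equation}
On the bottom, $s=1-t$ and $s,t<1$, so $v=w=0$. On the top, $s-L=L+1-t$ and $s,t>L$, so $v=w=1$. If $ab\neq0$, then $t<1$ and $s>L$. This gives $s-t>L-1\ge1$, which is impossible in $D$. So \eqref{tall} is a state.

By construction $r=0$. Also $B=0$, because $a$ depends only on $t$ and $b$ only on $s$. By \eqref{length},
\[
A=2\int_0^1F'(z)^2\,2z\,dz=\frac4{N^2}\int_{e^{-N}}^1\frac{dz}z=\frac4N .
\]
Letting $N\to\infty$ proves (i).

\subsection*{The case $1<L<2$}
We let a thin shear band cut through a wide one. For $0<\varepsilon<L-1$ set
\[
v=\Lambda\Big(\frac{t-1}{L-1}\Big),\qquad w=\Lambda\Big(\frac{s-1}\varepsilon\Big),\qquad
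a=v_t\,\one_{\{s\notin(1,1+\varepsilon)\}},\qquad b=w_s .
\]
This is a state with $v_s=w_t=0$. The function $r$ equals $1/(L-1)$ on $(1,1+\varepsilon)\times(1,L)$ and vanishes elsewhere, so $A=\varepsilon/(2(L-1))$. For $1<t<L$, the function $a(\cdot,t)$ is piecewise constant with two jumps of size $1/(L-1)$. For other $t$ it vanishes. Since $b$ depends only on $s$, we get $B=2$. Letting $\varepsilon\to0$ gives $J\le\sqrt2\,\kappa\sigma\gamma$ and completes (ii).

\subsection*{The case $L\le1$}
For $0<\varepsilon<L$ let $\varphi(z)=\Lambda((z-1)/\varepsilon)$ and $\psi(z)=\Lambda((z-L+\varepsilon)/\varepsilon)$. Their derivatives vanish almost everywhere outside $T=(L-\varepsilon,L)\cup(1,1+\varepsilon)$. Set
\begin{equation}\label{short}
\begin{aligned}
v&=(1-y)\varphi(t)+y\psi(t),\qquad& a&=(v_t-w_s)\,\one_{\{t\in T\}},\\
w&=(1-y)\varphi(s)+y\psi(s),& b&=(w_s-v_t)\,\one_{\{t\notin T\}}.
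\end{aligned}
\end{equation}
The boundary conditions hold because $\varphi=0$ on $(-\infty,1]$ and $\psi=1$ on $[L,\infty)$. By construction $ab=0$ and $r=0$.

The function $h=(\psi-\varphi)/(2L)$ takes values in $[0,1/(2L)]$. It is constant on $[L,1]$ and vanishes outside $[L-\varepsilon,1+\varepsilon]$. We have
\[
v_s=h(t),\qquad v_t=(1-y)\varphi'(t)+y\psi'(t)+h(t)\in[0,2/\varepsilon],
\]
and symmetrically for $w$. Since $|D_t|\le2L$, it follows that $A\le(1-L+2\varepsilon)/L$.

On each line parallel to the $s$- or $t$-axis, $a$ and $b$ have at most five affine pieces and four jumps. Their variation there is thus at most $18$ times their supremum norm on the line. There are two kinds of lines to count in $B$.
\begin{itemize}
\item Lines with $t\in T$ for $a$, or $s\in T$ for $b$. Their parameters have total measure $4\varepsilon$, and $|a|,|b|\le2/\varepsilon$. They contribute at most $18\cdot4\varepsilon\cdot2/\varepsilon=144$.
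\item All other lines. If $t\notin T$, then $a(\cdot,t)=0$. If $s\notin T$, then $|b|\le|h(s)-h(t)|\le1/(2L)$. Moreover $b(s,\cdot)=0$ when $2L<s<1-L$, since then $s,t\in(L,1)$ on the whole section. The remaining $s\in(0,L+1)$ have measure at most $4L$ and contribute at most $18\cdot4L/(2L)=36$.
\end{itemize}
Hence $B\le180<130\sqrt2$. Letting $\varepsilon\to0$ gives the upper bound in (iii). This completes the proof of Theorem~\ref{main}. \qed

\end{document}
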